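# Group gradings on E₆, E₇, E₈ and the classification of graded-simple Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify up to isomorphism all abelian group gradings on the simple Lie algebras of types $E_6$, $E_7$, $E_8$ over an algebraically closed field of any characteristic. In characteristic zero these were the last open types, so the loop construction now gives all finite-dimensional graded-simple Lie algebras. The main steps are an isomorphism theorem for $E_8$, in terms of weight multiplicities and one alternating trilinear form, and a correspondence deriving all gradings on $E_7$ and $E_6$ from those on $E_8$.

## 1. Introduction

The loop construction of [ABFP], extended to the real field by Bahturin and Kochetov [BK2], reduces the classification of graded-simple algebras to that of all $G$-gradings on simple algebras up to isomorphism. For simple Lie algebras one may assume that $G$ is abelian. Over an algebraically closed field of characteristic zero, the answer is known in types $A$–$D$, $G_2$ and $F_4$ [BK1, EK1, EK2].

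For type $E$, Draper, Elduque and Kochetov wrote in 2025 that the problem "remains open for these types, even over algebraically closed fields of characteristic zero". They called it "a significant problem that should be resolved" [DEK]. The best previous results are the following.

* Over $\mathbb C$ each of the three algebras has 14 fine gradings [DV, DE, Yu2]. Yu [Yu2] classified the subgroups called rigid below and described the Weyl groups of the maximal ones.
* Elduque and Kochetov [EK3] reduced the problem to finding all almost fine gradings, with the actions of their Weyl groups.
* The special pure gradings are classified in [DEK], and commuting triples in compact groups in [BFM].
* Kochetov and Yadav [KY] extended Kac's classification of cyclic gradings to all characteristics.

### Results

Call a closed abelian subgroup $Q$ of a compact Lie group **rigid** if its centralizer has identity component $Q^0$. Its **Weyl group** $W(Q)$ is the group of automorphisms of $Q$ induced by its normalizer.

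If $Q$ acts on a complex Lie algebra, the weight spaces form a grading by the character group $U(Q)$. A homomorphism $\alpha:U(Q)\to G$ then induces a $G$-grading. The table below lists 20 rigid groups for $E_8$, 21 for $E_7$ and 17 for $E_6$.

**Theorem A (classification).** Let $k$ be algebraically closed of characteristic $p\ge0$, let $\mathfrak g$ be the simple Lie algebra of type $E_r$ over $k$, and let $G$ be an abelian group. The isomorphism classes of $G$-gradings on $\mathfrak g$ are in bijection with
$$\coprod_Q\ \{\alpha\in\operatorname{Hom}(U(Q),G):\ \alpha\text{ is injective on the torsion subgroup}\}\,/\,W(Q).$$
Here $Q$ runs over the groups listed for $E_r$, omitting those with $p\mid\#\pi_0(Q)$ if $p>0$.

The next two theorems determine the Weyl groups with their actions. Let $K$ be the compact group $E_8$ and $\tau$ its adjoint character. In §3 we define an alternating trilinear form $c$, with values in $\mathbb R/\mathbb Z$, on every abelian subgroup of $K$.

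**Theorem B (isomorphism theorem).** An isomorphism between rigid subgroups of $K$ is induced by conjugation if and only if it preserves $\tau$ and $c$.

A **marking** of a rigid $Q\subset K$ is a subgroup $Y\subset Q$ of one of three kinds (the class names are given in §3):

1. $Y$ is generated by an element of class 2A;
2. $Y$ is generated by an element of class 3B;
3. $Y$ is a four-group with all involutions in 2A, and $Y\not\subset Q^0$.

The fixed algebra $\mathfrak e_8^Y$ has an ideal $\mathfrak e_7$ for the first kind and $\mathfrak e_6$ for the other two. Let $Q_Y$ be the image of $Q$ in the automorphism group of this ideal.

**Theorem C (descent).** The map $(Q,Y)\mapsto Q_Y$ is a bijection from conjugacy classes of marked rigid subgroups of $K$ to conjugacy classes of rigid subgroups of the compact groups $\operatorname{Aut}\mathfrak e_7$ and $\operatorname{Aut}\mathfrak e_6$. The group $W(Q_Y)$ is the group induced by the stabilizer of $Y$ in $W(Q)$.

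We write $\mathbb T$ for the circle and $n^m$ for $(\mathbb Z/n)^m$. The groups in the first column are constructed in §§4–5.

| $Q\subset K$ | structure | $W(Q)$ | $Q_Y$ for $E_7$ | $Q_Y$ for $E_6$ |
|---|---|---|---|---|
| $T$ | $\mathbb T^8$ | τ | $[\mathbb T^7]$ | $[\mathbb T^6]$ |
| $Q(h_8)$ | $\mathbb T^4\times2^3$ | τ | $[\mathbb T^3\times2^3]$, $\mathbb T^4\times2^2$ | $[\mathbb T^2\times2^3]$, $\mathbb T^4\times2$ † |
| $Q(h_{12})$ | $\mathbb T^2\times2^5$ | τ | $[\mathbb T\times2^5]$, $\mathbb T^2\times2^4$ | $\mathbb T^2\times2^3$ † |
| $Q(h_{14})$ | $\mathbb T\times2^6$ | τ | $\mathbb T\times2^5$ | $\mathbb T\times2^4$ † |
| $Q(h_{16})$ | $2^8$ | τ | $2^7$ | $2^6$ † |
| $Q(C_1)$ | $4\times2^4$ | code | | |
| $Q(C_2)$ | $4\times2^5$ | code | $4\times2^4$ | |
| $Q(C_3)$ | $4\times2^6$ | code | $4\times2^5$ | $4\times2^4$ † |
| $P_0$ | $2^9$ | τ | $2^8$ | $2^7$ † |
| $P_1$ | $2^8$ | τ | $2^7$ | $2^6$ † |
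| $P_2$ | $2^7$ | τ | $2^6$ | $2^5$ † |
| $P_3$ | $2^6$ | τ | $2^5$ | |
| $P_4$ | $2^5$ | τ | | |
| $SF_6$ | $\mathbb T^2\times3^3$ | τ, det | $[\mathbb T\times3^3]$ | $[3^3]$, $\mathbb T^2\times3^2$ |
| $SF_7$ | $\mathbb T\times2^7$ | τ | $[2^7]$, $\mathbb T\times2^6$ | $\mathbb T\times2^5$ † |
| $SF_7'$ | $\mathbb T\times4^3$ | τ, det | $[4^3]$, $\mathbb T\times4^2\times2$ | |
| $Q_3$ | $3^5$ | c | | $3^4$ |
| $Q_4$ | $4^3\times2^2$ | c | $4^2\times2^3$, $4^3\times2$ | $4^3$ † |
| $Q_5$ | $5^3$ | c | | |
| $Q_6$ | $6^3$ | c | $2^2\times3^3$ | $2^3\times3^2$, $2\times3^3$ † |

Each entry in the last two columns is one $W(Q)$-orbit of markings. Brackets mean $Y\subset Q^0$; for all other entries $Q_Y=Q/Y$. A dagger indicates the third kind. The group $W(Q)$ consists of **all** automorphisms of $Q$ with the indicated property.

* **τ:** they preserve $\tau$, that is, the dimensions of the weight spaces.
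* **det:** they also have determinant 1 on $\pi_0(Q)$.
* **code:** they act on $Q/Q^2=C_i/\langle\mathbf 1\rangle$ through a coordinate permutation preserving the code $C_i$.
* **c:** they preserve $c$. In suitable coordinates, $c$ is
$$\tfrac13u_0\wedge(u_1\wedge u_2+u_3\wedge u_4)\text{ on }Q_3,\qquad \tfrac14u_0\wedge u_1\wedge u_2+\tfrac12u_0\wedge u_3\wedge u_4\text{ on }Q_4,$$
and $\frac1n\det$ on $Q_n$ for $n=5,6$.

**Corollary D.** Over an algebraically closed field of characteristic zero, the finite-dimensional $G$-graded-simple Lie algebras of type $E_r$ are classified by triples $(G_0,Q,[\alpha])$. Here $G_0\subset G$ is a finite subgroup and $(Q,[\alpha])$ is a parameter of Theorem A for $G/G_0$. Together with [BK1, EK1, EK2], this classifies all finite-dimensional graded-simple Lie algebras with abelian grading group.

*Proof.* Such an algebra is graded-central with split centroid. By [ABFP, Theorem 7.1.1], recalled in [BK2, §3], it is the loop algebra of a simple $G/G_0$-graded algebra, where $G_0$ is the support of the centroid. That algebra is unique up to graded isomorphism, because twists are trivial over an algebraically closed field. ∎

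The new results are Theorems A–C and Corollary D. The list of rigid subgroups over $\mathbb C$ is due to Yu. We rederive it, using his reduction to Levi subgroups, because our proofs need particular models. Until §8 the field is $\mathbb C$.

## 2. Reduction to rigid subgroups

We may assume that $G$ is finitely generated. Put $A=\operatorname{Hom}(G,\mathbb T)$, and let $\mathcal K$ be the automorphism group of the compact form of $\mathfrak g$. Since $\mathcal K$ is maximal compact in $\operatorname{Aut}\mathfrak g$, isomorphism classes of $G$-gradings correspond to conjugacy classes of continuous homomorphisms $\rho:A\to\mathcal K$. The following is a variant of the reduction in [EK3].

**Lemma 2.1.** Every $\rho$ factors through a rigid $Q$ with $Q=\rho(A)Q^0$. The conjugacy class of $\rho$ determines $Q$ up to conjugacy, and determines $\rho:A\to Q$ up to $W(Q)$.

*Proof.* Let $S$ be a maximal torus of the centralizer $Z(\rho)$. It contains the central torus $\rho(A)^0$, so $Q=\rho(A)S$ has $Q^0=S$ and is rigid. Conversely, if $Q=\rho(A)Q^0$ is rigid, then $Q^0$ is a maximal torus of $Z(\rho)$. Uniqueness follows from the conjugacy of maximal tori. ∎

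The condition $Q=\rho(A)Q^0$ says that the dual map $U(Q)\to G$ is injective on torsion. Thus Theorem A over $\mathbb C$ follows once the table is established.

Theorem B then has an intrinsic form. Refine a $G$-grading on $\mathfrak e_8$ by the weights of $S$. *Two gradings are isomorphic if and only if they have the same form $\rho^*c$ on $A$, and some isomorphism $U(S)\to U(S')$ matches the dimensions of the refined components in every degree $g\in G$.* Indeed, the two maps $A\times S\to K$ then have the same character, hence the same kernel, and Theorem B applies to their images.

## 3. Vertices and the form $c$

Let $H$ be compact, simple, simply connected and simply laced. For a maximal torus $T$, identify $\ker\exp$ with the root lattice $\Lambda$, where roots have norm 2. We use the following standard facts [OV, BFM].

The centralizer $Z(x)$ of $x\in T$ is connected, and $\pi_1Z(x)=\Lambda/\Lambda_x$, where $\Lambda_x$ is spanned by the roots of $Z(x)$. In particular, two commuting elements lie in a common torus.

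Call $x$ a **vertex** if $Z(x)$ is semisimple. A nonidentity vertex is conjugate to $\exp(\omega_i/n)$, where $\omega_i$ is a fundamental weight and $n$ is the corresponding coefficient of the highest root. Then $\pi_1Z(x)$ is cyclic of order $n$, generated by the simple root $\alpha_i$. The centre $Z_x$ of $Z(x)$ is generated by $x$ and the centre of $H$.

Every element $x$ of a finite rigid subgroup of $H$ is a vertex, since the centre of $Z(x)$ centralizes the subgroup. The nonidentity vertices of $K$ are as follows.

| class | centralizer | τ | class | centralizer | τ |
|---|---|---|---|---|---|
| 2A | $(E_7\times SU_2)/\mu_2$ | 24 | 4A | $(SU_8\times SU_2)/\mu_4$ | −4 |
| 2B | $\mathrm{Spin}_{16}/\mu_2$ | −8 | 4B | $(\mathrm{Spin}_{10}\times SU_4)/\mu_4$ | 0 |
| 3A | $SU_9/\mu_3$ | −4 | 5 | $(SU_5\times SU_5)/\mu_5$ | −2 |
| 3B | $(E_6\times SU_3)/\mu_3$ | 5 | 6 | $(SU_6\times SU_3\times SU_2)/\mu_6$ | −3 |

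The numeral is the order. Every involution is 2A or 2B. The squares of 4A and 4B are 2A and 2B respectively. The square and cube of class 6 are 3B and 2A.

In $E_6$, the noncentral vertices have centralizers $(SU_6\times SU_2)/\mu_2$ (orders 2, 6) and $SU_3^3/\mu_3$ (order 3).

In $E_7$, with central involution $\zeta$, they have centralizers $(\mathrm{Spin}_{12}\times SU_2)/\mu_2$ (order 2), $(SU_6\times SU_3)/\mu_3$ (orders 3, 6), $SU_8/\mu_2$ (with $x^2=\zeta$), and $(SU_4\times SU_4\times SU_2)/\mu_4$ (order 4, with $x^2\ne\zeta$).

In every case $\mu_n$ maps onto $\mu_{\gcd(n,m)}$ in a factor $SU_m$.

For commuting $x,y,z\in H$ with $x=\exp\xi$, lift $y,z$ to the universal cover of $Z(x)$. Their commutator is an element $\lambda\in\Lambda/\Lambda_x$. Define
$$c(x,y,z)=\langle\xi,\lambda\rangle\in\mathbb R/\mathbb Z .$$
This is independent of the choices, invariant under conjugation, and compatible with homomorphisms coming from inclusions of root systems. If $x$ is a vertex, then $\langle\xi,\cdot\rangle$ is injective on $\Lambda/\Lambda_x$, so $c(x,y,z)$ determines the commutator. The definition is motivated by the Chern–Simons invariant of [BFM].

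**Lemma 3.1.** On a closed abelian subgroup $Q$, the function $c$ is alternating and trilinear, and it factors through $\pi_0(Q)$.

*Proof.* For fixed $x$ it is alternating, bilinear and locally constant in $(y,z)$. It therefore suffices to prove $c(x,y,z)=-c(y,x,z)$.

Choose $T$ containing $x=\exp\xi$ and $y=\exp\eta$. Multiplying $z$ by an element of $Z(x,y)^0$ changes neither side, so assume that $z$ normalizes $T$, acting by $w$. Put $\lambda=w\eta-\eta$ and $\nu=w\xi-\xi$; both lie in $\Lambda$. Since $w$ is an isometry,
$$c(x,y,z)+c(y,x,z)=-\langle\xi,\lambda\rangle-\langle\eta,\nu\rangle=\langle\nu,\lambda\rangle\in\mathbb Z.\qquad∎$$

**Lemma 3.2.** Let $R$ be an abelian subgroup of the adjoint group $E_7$ or $E_6$. The commutator form on $R$, computed with lifts to the simply connected group, has rank 0 or 2.

*Proof.* The centre has prime order. If the rank were at least 4, there would be lifts $x,y,x',y'$, with $x',y'$ commuting with $x,y$, such that $[x,y]=[x',y']\ne1$.

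Conjugation by $y$ preserves $Z(x)$ and lifts to its universal cover. It changes lifts of $x',y'$ by central factors, so it fixes their commutator $\gamma$. This $\gamma$ is central, and equals $\exp\nu$ in the cover for some weight $\nu\notin\Lambda$.

Multiply $y$ by an element of $Z(x)$ so that it normalizes a maximal torus containing $x=\exp\xi$, acting by $w$. It still fixes $\gamma$, so $w\nu-\nu\in\Lambda_x$. Also $w^{-1}\xi-\xi\equiv\pm\nu\pmod\Lambda$. Hence
$$0\equiv\langle\xi,w\nu-\nu\rangle=\langle w^{-1}\xi-\xi,\nu\rangle\equiv\pm\langle\nu,\nu\rangle\pmod{\mathbb Z}.$$
But $\langle\nu,\nu\rangle\equiv3/2$ for $E_7$ and $\langle\nu,\nu\rangle\equiv4/3$ for $E_6$, a contradiction. ∎

## 4. Two constructions

### Heisenberg groups

Let $H$ be of type $E$, regarded as a subgroup of $K$. Let $x$ be a vertex with $Z(x)=(\prod SU_{n_i})/\mu_n$, the factors being ordered as in §3. Consider finite rigid subgroups $F\subset H$ containing $Z_x$. Put $\bar F=F/Z_x$ and $\beta=c(x,\cdot,\cdot)$.

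**Lemma 4.1.** Such an $F$ exists exactly in the following seven cases, and is then unique up to conjugacy in $Z(x)$.

| $H$ | class or centralizer of $x$ | $\bar F$ | $F$ |
|---|---|---|---|
| $E_6$ | $SU_3^3/\mu_3$ | $3^2$ | $F_6\cong3^4$ |
| $E_7$ | $SU_8/\mu_2$ | $2^6$ | $F_7\cong4\times2^6$ |
| $E_7$ | $(SU_4^2\times SU_2)/\mu_4$ | $4^2$ | $F_7'\cong4^3\times2$ |
| $E_8$ | 3A | $3^4$ | $Q_3\cong3^5$ |
| $E_8$ | 4A | $4^2\times2^2$ | $Q_4\cong4^3\times2^2$ |
| $E_8$ | 5 | $5^2$ | $Q_5\cong5^3$ |
| $E_8$ | 6 | $6^2$ | $Q_6\cong6^3$ |

The form $\beta$ is nondegenerate on $\bar F$. The normalizer of $F$ is transitive on the $H$-conjugates of $x$ in $F$, and the stabilizer of $x$ induces all of $\mathrm{Sp}(\bar F,\beta)$.

*Proof.* An irreducible projective representation of a finite abelian group is determined up to projective equivalence by its commutator form. Every alternating form occurs, and the square of the dimension is the index of the radical.

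Rigidity means that each projective representation $\mathbb C^{n_i}$ is irreducible. Its commutator form $\beta_i$ is the image of $\beta$ under $\mu_n\to\mu_{n_i}$, and this map is injective for $i=1$. The radical of $\beta$ acts by scalars in every factor, so it is trivial in $\bar F$.

Thus $\bar F$ is symplectic, of order $n_1^2$ and exponent dividing $n$. This excludes the two unlisted centralizers. If $n=4$, the factor $SU_2$ forces $\beta$ to have order 4. These conditions determine $(\bar F,\beta)$ as listed.

Conversely, for the listed data $\operatorname{rad}\beta_i$ has index $n_i^2$. We obtain an embedding $\bar F\to\prod PU_{n_i}$, unique up to conjugacy, whose image has abelian rigid preimage in $Z(x)$. This gives existence, uniqueness and the assertions about the normalizer.

Finally, all elements of $F$ are vertices. So $F$ has exponent $e=n$, except that $e=4$ for $F_7$. Either $Z_x$ or $\bar F$ is free over $\mathbb Z/e$, whence $F\cong Z_x\times\bar F$. ∎

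Every involution of $F_7$ or $Q_4$ is represented by some $g\in SU_8$ with $g^2=\varepsilon=\pm1$. For $Q_4$ this holds because $\bar F[2]=\operatorname{rad}\beta_2$. If $g$ is not scalar, it has trace zero. The decomposition
$$\mathfrak e_8=\mathfrak{sl}_8\oplus\mathfrak{sl}_2\oplus\Lambda^4\mathbb C^8\oplus(\Lambda^2\mathbb C^8\oplus\Lambda^6\mathbb C^8)\otimes\mathbb C^2$$
then gives $\tau=8-16\varepsilon$. The scalar $i$ represents $\zeta$, which is 2A. Therefore
$$[g]\text{ is 2A}\iff g^2=-1.\tag{1}$$
In particular, each element of $\bar F[2]$ has exactly one 2A lift. The product of two 2A elements is 2A exactly when their matrices anticommute.

**Lemma 4.2.** Let $f:F\to F'$ be an isomorphism between groups as in Lemma 4.1 which is the identity on $Z_x$ and preserves $\beta$. For $F_7$ assume also that $f$ preserves $\tau$. For $Q_3,Q_4$ assume also that it preserves $c$. Then $f$ is a conjugation in $Z(x)$.

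*Proof.* By uniqueness of the projective representations, we may assume $F'=F$ and $f(a)=a\varphi(a)$ with $\varphi\in\operatorname{Hom}(\bar F,Z_x)$. Conjugation by lifts of $\bar F$ in the $i$-th factor realizes every $\varphi$ of the form
$$\bar F/\operatorname{rad}\beta_i\to\mu_{n_i}\to Z_x .$$

For $F_6,F_7',Q_5,Q_6$, the group $\bar F$ is free over $\mathbb Z/n$, and $Z_x$ is generated by the centres of the factors $SU_n$. So every $\varphi$ is realized. For $F_7$, uniqueness of 2A lifts forces $\varphi$ to be trivial.

For $Q_3,Q_4$, identify $Z_x=\langle x\rangle$ with $\mathbb Z/n$. Then $f^*c-c=\varphi\wedge\beta$, where
$$(\varphi\wedge\beta)(a,b,d)=\varphi(a)\beta(b,d)+\varphi(b)\beta(d,a)+\varphi(d)\beta(a,b).$$
For $\bar F=3^4$, the map $\varphi\mapsto\varphi\wedge\beta$ is a bijection onto the alternating 3-forms, so $\varphi=0$.

For $4^2\times2^2$, take a symplectic basis with $\beta(y_1,y_2)=\frac14$ and $\beta(v_1,v_2)=\frac12$. The values of $\varphi\wedge\beta$ on basis triples are $\varphi(v_i)/4$ and $\varphi(y_i)/2$. So the map is again surjective, and its kernel is $\operatorname{Hom}(\bar F/\bar F[2],\langle x^2\rangle)$. The factor $SU_2$ realizes this kernel. ∎

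The surjectivity just proved lets us choose a complement of $\langle x\rangle$ on which $c$ vanishes. This gives the formulas for $c$ in §1.

### Binary codes

Regard binary words as subsets of $\{1,\dots,n\}$, with $n$ even. Call a linear code $C$ **good** if it is self-orthogonal, contains the all-one word $\mathbf 1$, and has no two identical coordinates. Put
$$F(C)=\{\pm e_I:I\in C\}\subset\mathrm{Spin}_n,$$
where $e_I$ is the Clifford product of the basis vectors indexed by $I$.

Up to conjugacy, these are exactly the finite rigid subgroups of $\mathrm{Spin}_n$ containing the centre. Indeed, $(\Lambda^2\mathbb R^n)^F=0$ says that $\mathbb R^n$ is a sum of distinct real characters, and $e_Ie_J=(-1)^{|I\cap J|}e_Je_I$ for even words.

**Lemma 4.3.** Every size-preserving linear isomorphism between good codes of length $n$ is induced by a conjugation in $\mathrm{Spin}_n$. So is every automorphism $\pm e_I\mapsto\pm\varphi(I)e_I$ with $\varphi\in\operatorname{Hom}(C/\langle\mathbf1\rangle,\{\pm1\})$.

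*Proof.* The function $\chi(I)=n-2|I|$ is the sum of the coordinate characters, and so determines them. Hence the isomorphism comes from a permutation, which lifts to $\mathrm{Spin}_n$ after a sign change if necessary. For the second assertion, conjugate by the elements $e_J$ with $|J|$ even. ∎

We use the following good codes.

* $h_8$ is the extended Hamming code, and $h_{16}=h_8\oplus h_8$.
* $h_{12}$ is spanned by the unions of two of six disjoint pairs, and one transversal of the pairs.
* $h_{14}$ is spanned by $\mathbf1$ and two disjoint copies of the $[7,3]$ simplex code.
* On the 16 points of $\mathbb F_2^4$, the code $C_1$ is spanned by the affine functions and $x_1x_2+x_3x_4$. Put $C_2=C_1+\langle x_1x_3\rangle$ and $C_3=C_2+\langle x_1x_4\rangle$.

**Lemma 4.4** (cf. [Yu1]). The good codes of lengths $8,10,12,14$ are $h_8,h_{12},h_{14}$, up to permutation.

*Proof.* A good code $C$ lies in a self-dual code $\hat C\subset C^\perp$, and $C^\perp$ is even with no word of size 2. By [Pl], the self-dual codes of these lengths without such words are the three listed. For them, the words of size 2 represent $7$, $1+30$ and $7+7+49$ cosets respectively. These are all the nonzero even cosets, so $C^\perp=\hat C=C$. ∎

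Let $z\in K$ be the 2B element that is the image of $-1\in\mathrm{Spin}_{16}$. For a good code of length $8\le n\le16$, let $Q(C)$ be the image in $K$ of the product of $F(C)$ and the standard maximal torus of $\mathrm{Spin}_{16-n}$.

We have $\mathfrak e_8=\Lambda^2\mathbb C^{16}\oplus\Delta$, with $\Delta$ a half-spin module. For an even word $I\neq\emptyset,\mathbf1$ of length 16, the trace of $e_I$ on $\Delta$ is zero. Hence
$$\tau(\pm e_I)=\tfrac12\big((16-2|I|)^2-16\big).\tag{2}$$

Now let $n=16$. The weights of $Q(C)$ are the characters $I\mapsto(-1)^{|I\cap\{i,j\}|}$ for $i<j$, together with all characters nontrivial on $z$, the latter with equal multiplicities. Thus $Q(C)$ is rigid. Every rigid subgroup of it contains $z$, and so is $Q(C')$ for a good subcode $C'$. Computing commutators in $\mathrm{Spin}_{|I|}\times\mathrm{Spin}_{16-|I|}$ gives
$$c(e_I,e_J,e_M)=\tfrac12|I\cap J\cap M|.\tag{3}$$

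## 5. The rigid subgroups of $K$

**Proposition 5.1.** Every rigid subgroup $Q\subset K$ is conjugate to exactly one of the twenty groups in the table.

*Proof.* **Positive dimension.** Put $S=Q^0$ and $L=Z(S)$. The derived group $L'$ of this Levi subgroup is simply connected. The centre of $L$ is connected because $K$ is adjoint, so it equals $S$ by rigidity. Hence $Q=SF$, where $F=Q\cap L'$ is finite, rigid in $L'$, and contains the centre of $L'$. Conversely, every such pair $(L,F)$ gives a rigid group.

Abelian subgroups of $SU_m$ lie in tori, so $L'$ has no factor of type $A$. It is therefore trivial or of type $D_4,\dots,D_7,E_6,E_7$, and each type gives one conjugacy class of Levi subgroups. Lemmas 4.1 and 4.4 yield
$$T,\quad Q(h_8),\quad Q(h_{12}),\quad Q(h_{14}),\quad SF_6,\quad SF_7,\quad SF_7'.$$

**Finite groups.** If $Q$ meets 3A, 4A, 5 or 6, Lemma 4.1 applies. Otherwise $Q$ is a 2-group or a 3-group. Rigidity means $\sum_{a\in Q}\tau(a)=0$, which excludes 3-groups since $\tau(3B)>0$. As $\tau(4B)=0$, the subgroup $Q[2]$ is also rigid.

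**Elementary 2-groups.** Let $\theta$ be a Chevalley involution inverting $T$. All elements of $\theta T$ are $T$-conjugate and of class 2B. Identify $T[2]$ with $\Lambda/2\Lambda$, carrying the hyperbolic quadratic form $q(\lambda)=\langle\lambda,\lambda\rangle/2$. The vectors with $q=1$ are the classes of roots, and they are the 2A elements. The Weyl group of $E_8$ induces all of $O(q)$.

A subgroup $E\subset T[2]\times\langle\theta\rangle$ is rigid exactly when $E\not\subset T$ and no root is trivial on $E\cap T$. The latter condition says that $(E\cap T)^\perp$ is totally singular. By Witt's theorem, $E$ is then conjugate to one of
$$P_j=N_j^\perp\times\langle\theta\rangle,\qquad N_j\text{ totally singular of dimension }j=0,\dots,4 .$$
These give the five pure gradings of [DEK].

Suppose a rigid elementary 2-group has a weight $u$ of multiplicity at least 8. Its weight space is abelian and defined over the compact form, so it is a Cartan subalgebra. Then $\ker u$ lies in the corresponding torus, and the other elements invert that torus. So the group is conjugate to some $P_j$. Conversely, each $P_j$ has such a weight.

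Adams [Ad] (see also [Gr]) proved that $K$ has exactly two classes of maximal elementary abelian 2-subgroups, of orders $2^9$ and $2^8$. The first is $P_0$. The multiplicities of $Q(h_{16})$ are at most 4, so it is not conjugate into $P_0$ and must be the second.

The nonzero characters of $Q(h_{16})$ that are not weights are the 49 sums $u_1+u_2$, where $u_i$ is a weight of multiplicity 4 coming from the $i$-th summand. Their kernels are rigid. Every proper rigid subgroup lies in such a kernel, so it has a weight of multiplicity at least 8 and is some $P_j$. This settles the elementary case. It also shows that every rigid elementary 2-group contains a rigid subgroup of order 32.

**The remaining 2-groups.** Take $x\in Q$ of class 4B, with $x^2=z$. Both $Q$ and $Q[2]$ act projectively and irreducibly through the factor $SU_4$ of $Z(x)$. Their images in $PU_4$ therefore both have order 16, and coincide. Thus commutators of lifts lie in $\mu_2\subset\mu_4$, which is the kernel of $\mathrm{Spin}_{10}\times\mathrm{Spin}_6\to\mathrm{Spin}_{16}$.

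So $Q$ has abelian preimage in $\mathrm{Spin}_{16}$, and $Q=Q(C)$ for a good code $C$ that is not doubly even. A rigid subgroup of order 32 in $Q[2]$ gives a good subcode of dimension 5. This identifies the coordinates with $\mathbb F_2^4$ and the subcode with the affine functions. By orthogonality, $C$ consists of functions of degree at most 2.

Modulo affine functions, these form a six-dimensional quadratic space. Its form $|I|/2\bmod2$ is the Pfaffian, and $GL_4(2)$ acts as $\Omega_6^+(2)$. On the image of $C$ the polar form vanishes but the quadratic form does not. By Witt's theorem, such subspaces form one $O_6^+(2)$-orbit in each dimension $1,2,3$. The reflection in a nonsingular vector of the subspace fixes it and lies outside $\Omega_6^+(2)$, so these are also the $GL_4(2)$-orbits. Hence $C$ is $C_1$, $C_2$ or $C_3$.

The twenty groups are pairwise nonisomorphic, except for $P_1$ and $Q(h_{16})$, which were distinguished above. ∎

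## 6. Proof of Theorem B

Necessity is clear. Let $f:Q\to Q'$ preserve $\tau$ and $c$. We repeatedly compose $f$ with conjugations.

**Case 1: $Q=Q_n$.** Order and trace determine the class of a vertex, so we may assume $f(x)=x$. Apply Lemma 4.2.

In fact $c$ alone suffices. For $y$ in 3A, 3B, 4A, 4B, the radical of $c(y,\cdot,\cdot)$ in a finite rigid group containing $y$ has index $81,9,64,16$ respectively. This follows from irreducibility in the factors $SU_9,SU_3,SU_8,SU_4$. So $c$ distinguishes the classes of each order.

**Case 2: $Q=P_j$.** The weight on $\operatorname{Lie}T$ corresponds under $f$ to a weight of multiplicity 8. We may assume that its weight space is also $\operatorname{Lie}T$. Then $f:Q\cap T\to Q'\cap T$ preserves $q$, so by Witt's theorem we may assume it is the identity. Finally, $f(\theta)$ is $T$-conjugate to $\theta$. Only $\tau$ was used.

**Case 3: $Q=Q(C)$ with $C=h_{16}$ or $C_i$.** We may assume $f(z)=z$. Since $c(z,\cdot,\cdot)$ vanishes on $Q'$, its preimage in $\mathrm{Spin}_{16}$ is abelian. So we may assume $Q'=Q(C')$. By Lemma 4.3, it suffices to lift $\bar f:C/\langle\mathbf1\rangle\to C'/\langle\mathbf1\rangle$ to a size-preserving linear map $C\to C'$.

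*Suppose $C=h_{16}$.* Then $C'$ is doubly even and self-dual. By [Pl] it is $h_{16}$ or $d_{16}^+$. The latter gives a weight of multiplicity 8, so $C'=h_{16}$.

Join two words of size 4 when their sum has size 4. This graph has two components, which span the two summands, and $\bar f$ preserves it by (2). Each summand embeds in $C/\langle\mathbf1\rangle$. So $\bar f$ lifts summand by summand, and the lift preserves sizes.

Here $\tau$ determines $c$. The analogous graph on the 2A elements has two components, generating subgroups $V_1,V_2$. By (3), $c$ is the sum of the determinant forms of the two summands $V_i/(V_1\cap V_2)\cong\mathbb F_2^3$ of $Q/(V_1\cap V_2)$.

*Suppose $C=C_i$.* Let $C^0$ be its doubly even subcode. Choose any linear lift $g$ of $\bar f$ with $g(\mathbf1)=\mathbf1$. By (2), $|gI|$ is $|I|$ or $16-|I|$. Put
$$\delta(I)=\tfrac14(|gI|-|I|)\bmod2 .$$
This vanishes on $C^0$. Outside $C^0$, where the sizes are 6 and 10, it records whether $g$ changes the size. We have
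$$|I+J+M|-|I+J|-|I+M|-|J+M|+|I|+|J|+|M|=4|I\cap J\cap M|.$$
Since $f$ preserves (3), it follows that $\delta$ has degree at most 2. As $\delta$ vanishes on the hyperplane $C^0$, it agrees on $C\setminus C^0$ with a linear function $\ell$. Moreover $\ell(\mathbf1)=0$, because $\delta(I+\mathbf1)=\delta(I)$.

Replace $gI$ by $gI+\ell(I)\mathbf1$. Now $g$ preserves sizes outside $C^0$. Since $Q[2]$ is rigid, $\chi(I)=16-2|I|$ is a sum of distinct characters on both $C$ and $C^0$. Orthogonality of characters gives
$$\sum_{J\in C\setminus C^0}\chi(J)\chi(I+J)=|C^0|\,\chi(I)\qquad(I\in C^0),$$
and likewise for $C'$. So $g$ preserves all sizes.

Since $z$ is the only nontrivial square in $Q(C_i)$, the normalizer lies in $Z(z)$ and permutes the 16 coordinate lines. Together with Lemma 4.3, this proves the description "code" in the table.

**Case 4: $Q=SF$ has positive dimension.** The case $Q=T$ is classical. Otherwise, $\dim S$ and $\dim\mathfrak e_8^S$ determine the type of $L$, so we may assume $Q'^0=S$. The nonzero weights of $S$ form the following relative root systems [Ti].

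| $L'$ | $D_4$ | $D_6$ | $D_7$ | $E_6$ | $E_7$ |
|---|---|---|---|---|---|
| root system | $F_4$ | $BC_2$ | $BC_1$ | $G_2$ | $BC_1$ |
| multiplicities, longest root first | 1, 8 | 1, 12, 32 | 14, 64 | 1, 27 | 1, 56 |

The normalizer of $S$ induces the Weyl group of this system, which is its full automorphism group. So we may assume $f|_S=\mathrm{id}$. Then $f$ preserves the character of each $S$-weight space.

We claim that $f$ maps $F$ onto $F'=Q'\cap L'$. Except for $D_7$, the one-dimensional weight spaces give characters of $L$. Their common kernel in $S$ has order $4,4,3,2$ for $D_4,D_6,E_6,E_7$, so it equals $S\cap L'$. Their common kernel in $Q$ is therefore $F$. For $D_7$, take a $Q$-weight $u$ in the 14-dimensional space, on which $F$ acts by signs. Then $2u$ is trivial on $F$ and has kernel of order 4 in $S$, so $F=\ker 2u$. These descriptions are preserved by $f$, which proves the claim.

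The map $f:F\to F'$ is the identity on the centre of $L'$. It suffices to realize it by conjugation in $L'$.

In type $D$, one of the $S$-weight spaces is the vector representation. So $f$ induces a size-preserving map of codes, and Lemma 4.3 applies. Only $\tau$ was used.

In type $E$, the groups $F,F'$ have the same order, so they belong to the same row of Lemma 4.1. The conjugates of $x$ are the noncentral elements in $F_6$, and the elements of order 4 in $F_7$ and $F_7'$. So we may assume $f(x)=x$, and Lemma 4.2 applies. For $F_7$, the form $\beta$ is determined by $\tau$ through (1). For $SF_6$ and $SF_7'$, the form $c$ generates the alternating 3-forms on $\pi_0(Q)$, which gives the condition "det".

This proves Theorem B and the third column of the table. ∎

## 7. Descent to $E_7$ and $E_6$

### Proof of Theorem C

**The first two kinds.** Fix $Y$, and put $(r,\ell)=(7,2)$ or $(6,3)$ and $M=SU_\ell$. Then $Z(Y)/Y=E_r^{\rm ad}\times PU_\ell$, and $N_K(Y)\to\operatorname{Aut}\mathfrak e_r$ is surjective with kernel $M$. It suffices to show that the image of a rigid $Q\supset Y$ is rigid, and that every rigid $R\subset E_r^{\rm ad}$ is the image of such a $Q$, unique up to $M$-conjugacy.

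If $Q\supset Y$ is rigid, its projections $R$ and $R'$ are rigid, and $\operatorname{Lie}Q=\operatorname{Lie}R\oplus\operatorname{Lie}R'$. Their commutator forms cancel on $Q$. Since $\ell$ is prime, $R'$ is either a maximal torus or the irreducible subgroup $\ell^2$ of $PU_\ell$.

If the commutator form of $R$ is zero, then $R'$ is a torus and $Q/Y=R\times R'$. Otherwise $Q/Y$ is the graph of a map $R\to R/\mathrm{rad}\cong R'$ that reverses the form. Such a map is unique up to conjugacy in $PU_\ell$.

Conversely, Lemma 3.2 shows that one of these two constructions applies to every rigid $R$. It produces an abelian rigid $Q$.

**The third kind.** Let $T_M$ be a maximal torus of $M=SU_3$. A four-group with all involutions in 2A lies in a torus, so by Witt's theorem it is conjugate to $Y=T_M[2]$.

The map $Z(Y)\to\operatorname{Aut}\mathfrak e_6$ has kernel $Z_M(Y)=T_M$. A Chevalley involution $\theta$ for a maximal torus containing $T_M$ centralizes $Y$ and induces an outer automorphism. Hence $Z(Y)=E_6T_M\langle\theta\rangle$, and the outer elements invert $T_M$.

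If a rigid $Q\supset Y$ has inner image, then $T_M$ centralizes $Q$, so $Y\subset Q^0$. Thus markings of the third kind have images containing outer automorphisms.

Now let $R\subset\operatorname{Aut}\mathfrak e_6$ be closed abelian and contain an outer automorphism. Its preimage $\tilde R$ in $E_6\langle\theta\rangle$ is an extension of $R$ by $\mu_3$. An outer element $t\in\tilde R$ inverts $\mu_3$, so its centralizer $R_t$ in $\tilde R$ maps isomorphically onto $R$. Put
$$Q=R_t\times Y .$$
This is the centralizer of $t$ in the full preimage of $R$ in $Z(Y)$. It satisfies $Y\cap Q^0=1$ and $\mathfrak e_8^Q=\mathfrak e_6^R$. So $Q$ is rigid exactly when $R$ is.

Any abelian group containing $Y$ with image $R$ contains an element of $tT_M$. All such elements are $T_M$-conjugate, so the group is $T_M$-conjugate to $Q$.

This proves the bijection. In every case, an automorphism of $\mathfrak e_r$ normalizing $R$ lifts to $N_K(Y)$. By uniqueness, the lift can be corrected by an element of $M$ or $T_M$ so as to normalize $Q$. Conversely, an element normalizing both $Q$ and $Y$ normalizes $R$. This proves the assertion on Weyl groups. ∎

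### The orbits of markings

**Markings in $Q^0$.** Here $c(Y,\cdot,\cdot)=0$, so $Q$ contains a maximal torus $T_M$ of $M$, and $Q_Y=Q/T_M$. Thus $L'$ is the derived group of a Levi subgroup of $E_r$. The possible types are $\emptyset,D_4,D_6,E_6,E_7$ for $r=7$ and $\emptyset,D_4,E_6$ for $r=6$. Each forms a single conjugacy class in $E_r$, and Lemmas 4.1 and 4.4 classify $F\subset L'$. This gives the bracketed entries.

All other markings meet $Q^0$ trivially. In particular, there are none in $T$ or $Q_5$.

**The groups $Q(C)$.** An involution is represented by an element whose image in $SO_{16}$ has square $\pm1$. The code coordinates force the sign $+$, so the involution has the form $\pm e_I$. By (2), the 2A elements are those with $|I|=4$, after passing to the complement if necessary. Since $C$ has no word of size 2, those outside $Q^0$ are the $\pm e_I$ with $I\in C$ of size 4.

Markings of the third kind therefore come from triples $I,J,I+J$ of such words. By Lemma 4.3, the signs do not affect the orbit.

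For $h_8,h_{12},h_{14},h_{16}$, the groups $AGL_3(2)$, $S_6$, $GL_3(2)\wr2$, $AGL_3(2)\wr2$ are transitive on the words of size 4 and on the triples.

The code $C_1$ has no word of size 4. In $C_2$ they are the four disjoint words $(x_1+a)(x_3+b)$, which translations permute transitively. In $C_3$ they are the twelve words $(x_1+a)(l+b)$ with $0\ne l\in\langle x_3,x_4\rangle$. Translations and linear changes of $x_3,x_4$ are transitive on these, and translations are transitive on the eight triples.

**The groups $P_j$.** Markings correspond to nonsingular vectors and anisotropic planes in $N_j^\perp$. They exist for $j\le3$ and $j\le2$ respectively. Witt's theorem, applied to $N_j\oplus Y$, gives one orbit of each.

**The group $SF_6$.** For noncentral $a\in F_6$ and $s\in S\subset SU_3$, branching to $E_6\times SU_3$ gives
$$\tau(as)=\operatorname{tr}(s\mid\mathfrak{sl}_3)-3 .$$
This equals 5 only for central $s$. So the 3B elements outside $S$ are the noncentral elements of $F_6$. They form one orbit by Lemma 4.1.

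**The groups $SF_7$ and $SF_7'$.** Indexing characters of $E_7$ and $SU_2$ by their degrees, we have
$$\tau(as)=\chi_{133}(a)+\chi_{56}(a)\chi_2(s)+\chi_3(s).$$
The pair $(\chi_{133},\chi_{56})$ is $(5,\pm8)$ on noncentral involutions. It is $(-7,0)$ and $(-3,0)$ on the elements of order 4 in $F_7$ and $F_7'$ respectively. An involution $as$ outside $F$ has $a^2=\zeta$ and $s$ of order 4, so its trace is $-8$. Thus all markings lie in $F$.

For $F_7$, by (1), they correspond to nonzero vectors and hyperbolic planes in $\bar F=2^6$. The group $\mathrm{Sp}_6(2)$ is transitive on each set.

For $F_7'$, the centralizer of $x$ in $K$ contains $2A_3+2A_1$, so $x$ is 4B. The seven nontrivial squares in $F_7'$ are therefore 2B, and they form one orbit by Lemma 4.1. Their products with $\zeta$ are the 2A elements outside $S$. No product of two of these is 2A. This gives one orbit of the first kind and none of the third.

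**The group $Q_3$.** The form $c(y,\cdot,\cdot)$ has rank 2 exactly for the nonzero $y\in\ker u_0$. By Case 1 of §6 these are the 3B elements, and $\mathrm{Sp}_4(3)$ is transitive on them.

**The group $Q_4$.** By (1), the 2A elements correspond to the sixteen elements of $\bar F[2]$. The four lying over $2\bar F$ are squares, necessarily of 4A elements. They form one orbit by Lemma 4.1, with quotient $4^2\times2^3$.

Each of the other twelve lies in a nondegenerate subgroup $2^2\subset\bar F$. These subgroups correspond to the markings of the third kind. Each has a nondegenerate orthogonal complement $4^2$, so $\mathrm{Sp}(\bar F)$ is transitive on them and on the twelve elements. The respective quotients are $4^3$ and $4^3\times2$.

**The group $Q_6$.** The group $SL_3(\mathbb Z/6)$ is transitive on subgroups of order 2, on subgroups of order 3, and on four-groups. All of these are markings.

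This establishes the table, and hence Theorem A over $\mathbb C$.

## 8. Other algebraically closed fields

Let $\mathcal G$ be the automorphism group scheme over $\mathbb Z$ of the split adjoint group of type $E_r$. Over $k$, the simple algebra $\mathfrak g$ is the Chevalley algebra modulo its centre. Its automorphism group scheme is $\mathcal G_k$: the points are determined in [St], and smoothness in all characteristics is proved in [KY]. Thus $G$-gradings are homomorphisms $D(G)\to\mathcal G_k$, where $D(G)$ is the diagonalizable group scheme with character group $G$.

The next statement is a version of Larsen's correspondence for finite groups [La].

**Proposition 8.1.** Let $U$ be a finitely generated abelian group, without $p$-torsion if $p>0$. The conjugacy classes of homomorphisms $D(U)\to\mathcal G$ over $k$ and over $\mathbb C$ correspond bijectively. The bijection is natural in $U$ and preserves weight multiplicities on $\operatorname{Lie}\mathcal G$.

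*Proof.* Write $D=D(U)=D^0\times F$ with $F$ finite. Let $\Omega$ be algebraically closed of characteristic zero. By [BM], the image of a homomorphism $\rho$ over $\Omega$ normalizes a maximal torus. We may take this to be the standard torus $T$, and then $\rho(D^0)\subset T$.

The normalizer is $T(\Omega)N_0$ with $N_0\subset\mathcal G(\mathbb Z)$ finite. The group $T(\Omega)/T(\Omega)_{\rm tors}$ is uniquely divisible, so its first $F$-cohomology vanishes. Conjugation by $T(\Omega)$ therefore moves $\rho(F)$ into $T(\Omega)_{\rm tors}N_0$. Then $\rho$ is defined over the ring generated by $1/|F|$ and roots of unity. Together with the Nullstellensatz applied to transporters, this identifies the classes over $\Omega$ with those over $\overline{\mathbb Q}$. This settles $p=0$.

For $p>0$, let $\Omega$ be an algebraic closure of the fraction field of the Witt vectors of $k$. Let $\mathcal O$ be its valuation ring, which is henselian with residue field $k$. We have just seen that every class over $\Omega$ has a representative over $\mathcal O$.

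The scheme of homomorphisms $D\to\mathcal G$ is smooth, and so is the transporter between any two homomorphisms [SGA3, XI, 4.2 and 5.2]. Hence every homomorphism over $k$ lifts to $\mathcal O$, and lifts with conjugate reductions are conjugate.

It remains to show that if $\rho,\rho'$ over $\mathcal O$ are conjugate over $\Omega$, then their reductions are conjugate. The finite subgroups $D[m]$ with $p\nmid m$ have dense union in $D_k$, and their transporters form a filtered family of closed subsets of $\mathcal G_k$. By noetherianity we may assume that $D$ is finite. After conjugating by $\mathcal G(\mathbb Z)$, we may also assume that $\rho,\rho'$ are conjugate under $\mathcal G^0(\Omega)$.

View $\rho,\rho'$ as tuples in a power of $\mathcal G$. All $\mathcal G^0$-invariant functions over $\mathbb Z$ agree on them, and hence on their reductions. By Seshadri's theorem [Se], such invariants separate disjoint orbit closures in geometric fibres. So the two orbit closures over $k$ meet. But $H^1(D,\operatorname{Lie}\mathcal G_k)=0$ for every action, so all orbits in $\operatorname{Hom}(D,\mathcal G_k)$ are open, and therefore closed. The two orbits coincide. ∎

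**End of the proof of Theorem A.** Let $\rho:D(G)\to\mathcal G_k$, where $G$ may now have $p$-torsion. Its centralizer is smooth, with reductive identity component [CGP, A.8.10 and A.8.12]. The identity component of the image of $\rho$ is central in this group, so it lies in every maximal torus $S$.

Hence $Q=\operatorname{im}(\rho)S$ is diagonalizable with identity component $S$, and its character group has no $p$-torsion. The proof of Lemma 2.1 now applies over $k$.

A homomorphism $D(U)\to\mathcal G$ is a rigid embedding exactly when its weights on $\operatorname{Lie}\mathcal G$ generate $U$ and the zero weight has multiplicity $\operatorname{rank}U$. Its Weyl group is the stabilizer of its conjugacy class in $\operatorname{Aut}U$. Proposition 8.1 preserves both. So the rigid subgroups over $k$ are those of the table without $p$-torsion in their character groups, with the same Weyl groups. ∎

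In particular, for $p\ge7$ the classification of all gradings, and hence of fine gradings, is the same as over $\mathbb C$.

## 9. Which gradings on $\mathfrak e_8$ are real?

We do not classify real gradings up to isomorphism. We can, however, say exactly which complex gradings on $\mathfrak e_8$ are available to the real loop construction of [BK2].

**Corollary 9.1.** A $G$-grading on $\mathfrak e_8$ is the complexification of a grading on some real form if and only if $2\rho^*c=0$. Equivalently, its rigid group is none of $SF_6,SF_7',Q_3,Q_4,Q_5,Q_6$.

*Proof.* Let $\sigma_0$ be the conjugation of the compact form; it negates degrees. If an antilinear involution $\sigma$ preserves degrees, then $\sigma\sigma_0$ conjugates $\rho$ to $\rho^{-1}$. So $\rho^*c=-\rho^*c$. This excludes the six listed groups, on which $c$ has order greater than 2.

For each remaining $Q$, it suffices to find $t\in K$ with $t^2=1$ that inverts $Q$. Then $\sigma_0\operatorname{Ad}t$ defines the required real form.

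For $T$ take $\theta$, and for elementary 2-groups take $1$. For $SF_7$, take a Chevalley involution acting on $SU_8\times SU_2$ by complex conjugation. Here $F_7$ is generated by scalars and real Pauli matrices, and $S$ is diagonal.

For $h_8,h_{12},h_{14},C_i$, let $J$ be respectively the empty set, one of the six pairs, one of the two blocks of size 7, or the support of $x_1x_2$. Then $|I\cap J|\equiv|I|/2\pmod2$ for all $I\in C$. Enlarge $J$ by one coordinate from each plane rotated by the torus. Its size is now 4 or 8, and $t=e_J$ works. ∎

## References

[Ad] J. F. Adams, 2-tori in $E_8$, *Math. Ann.* 278 (1987).

[ABFP] B. Allison, S. Berman, J. Faulkner, A. Pianzola, Realization of graded-simple algebras as loop algebras, *Forum Math.* 20 (2008).

[BK1] Y. Bahturin, M. Kochetov, Classification of group gradings on simple Lie algebras of types A, B, C and D, *J. Algebra* 324 (2010).

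[BK2] Y. Bahturin, M. Kochetov, On nonassociative graded-simple algebras over the field of real numbers, arXiv:1807.00057.

[BFM] A. Borel, R. Friedman, J. Morgan, Almost commuting elements in compact Lie groups, *Mem. AMS* 157 (2002).

[BM] A. Borel, G. Mostow, On semi-simple automorphisms of Lie algebras, *Ann. of Math.* 61 (1955).

[CGP] B. Conrad, O. Gabber, G. Prasad, *Pseudo-reductive Groups*, 2nd ed., Cambridge, 2015.

[DE] C. Draper, A. Elduque, Fine gradings on the simple Lie algebras of type E, arXiv:1403.0514.

[DEK] C. Draper, A. Elduque, M. Kochetov, Special pure gradings on simple Lie algebras of types $E_6,E_7,E_8$, arXiv:2507.03762.

[DV] C. Draper, A. Viruel, Fine gradings on $\mathfrak e_6$, *Publ. Mat.* 60 (2016).

[EK1] A. Elduque, M. Kochetov, *Gradings on Simple Lie Algebras*, AMS, 2013.

[EK2] A. Elduque, M. Kochetov, Gradings on the Lie algebra $D_4$ revisited, arXiv:1412.5076.

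[EK3] A. Elduque, M. Kochetov, Almost fine gradings on algebras and classification of gradings up to isomorphism, arXiv:2308.07230.

[Gr] R. Griess, Elementary abelian $p$-subgroups of algebraic groups, *Geom. Dedicata* 39 (1991).

[KY] M. Kochetov, V. Yadav, Gradings by cyclic groups on classical simple Lie algebras in prime characteristics, arXiv:2608.05023.

[La] M. Larsen, appendix to R. Griess and A. Ryba, Embeddings of $PGL_2(31)$ and $SL_2(32)$ in $E_8(\mathbb C)$, *Duke Math. J.* 94 (1998).

[OV] A. Onishchik, E. Vinberg, *Lie Groups and Algebraic Groups*, Springer, 1990.

[Pl] V. Pless, A classification of self-orthogonal codes over GF(2), *Discrete Math.* 3 (1972).

[Se] C. S. Seshadri, Geometric reductivity over arbitrary base, *Adv. Math.* 26 (1977).

[SGA3] M. Demazure, A. Grothendieck, *Schémas en groupes II*, Lecture Notes in Math. 152, 1970.

[St] R. Steinberg, Automorphisms of classical Lie algebras, *Pacific J. Math.* 11 (1961).

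[Ti] J. Tits, Classification of algebraic semisimple groups, *Proc. Sympos. Pure Math.* 9 (1966).

[Yu1] J. Yu, Maximal abelian subgroups of Spin groups and some exceptional simple Lie groups, arXiv:1403.2679.

[Yu2] J. Yu, Maximal abelian subgroups of compact simple Lie groups of type E, arXiv:1403.2680.
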